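\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\title[Stability of shear mixing under diffusion]{Stability of Shear Mixing under Diffusion:\\ A Comparison Principle and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\mix}{\mathrm{mix}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We ask when a mixing estimate for a parallel shear flow survives the addition of molecular diffusion. For every real-analytic profile on a torus of any dimension, with no assumption on the critical set, each algebraic $H^1\to H^{-1}$ mixing estimate at zero diffusivity holds uniformly in the diffusivity, without even a logarithmic loss. For $C^r$ profiles the decay exponent drops by at most $O(1/r)$. This order of loss is sharp, and mixing can be destroyed altogether. For each finite $r\ge2$ we construct a $C^r$ shear on $\T^2$ that mixes at an algebraic rate, but for which arbitrarily weak diffusion brings every scalar back to its initial state on most of the torus at arbitrarily late times. The same recurrence occurs for a mixing $C^\infty$ shear.
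\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and $\T=\R/2\pi\Z$. A scalar $f:[0,\infty)\times\T\times\T^d\to\R$ that is carried by a parallel flow with profile $b:\T^d\to\R$, and has diffusivity $\nu\ge0$, solves
\begin{equation}\label{eq:ADE}
\begin{cases}
\partial_tf+b(y)\partial_xf=\nu\Delta f,\\
f|_{t=0}=f_0.
\end{cases}
\end{equation}
The streamwise variable is $x\in\T$, and $y\in\T^d$ ranges over the cross-section. Since the flow does not move functions of $y$ alone, mixing concerns data with
\begin{equation}\label{eq:meanzero}
\int_\T f_0(x,y)\dee x=0\qquad\text{for a.e. }y\in\T^d.
\end{equation}
We measure it by
\[
\M_\nu(t)=\sup_{f_0}\frac{\|f(t)\|_{L^2_xH^{-1}_y}}{\|f_0\|_{L^2_xH^1_y}},\qquad \M_*(t)=\sup_{\nu\ge0}\M_\nu(t),
\]
where $f_0\neq0$ ranges over the data satisfying \eqref{eq:meanzero}. Both quantities are at most $1$. The flow is \emph{mixing} if $\M_0(t)\to0$, and \emph{mixing uniformly in the diffusivity} if $\M_*(t)\to0$.

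When $\nu=0$, the $k$th Fourier mode in $x$ is multiplied by $e^{-iktb(y)}$, so $\M_0$ is governed by oscillatory integrals. For example, if $d=1$ and $b'$ vanishes to order at most $n$, then $\M_0(t)\lesssim\langle t\rangle^{-1/(n+1)}$ \cite{BCZ}. Diffusion removes energy, and one may expect that it can only improve such a bound. However, the decay of $\M_0$ comes from cancellation, and diffusion changes the amplitudes and phases of the terms that cancel.

Uniform estimates have so far been proved for particular classes of profiles. Coti Zelati \cite{CZ} treated a class of strictly monotone shears. Coti Zelati, Dietert and G\'erard-Varet \cite{CZDGV} treated, up to a dissipation time, a kinetic model on the sphere with nondegenerate critical points. For $d=1$ and critical points of finite order, Albritton and Beekie \cite{AB} obtained the sharp rate from resolvent bounds. Liss and Luan \cite{LL} then gave two stochastic proofs and lowered the regularity required of the data. Their paper is our starting point. For $d\ge2$, enhanced dissipation was studied in \cite{ABN,CZG}, but we know of no sharp uniform mixing estimate that allows a general critical set. For rough profiles, inviscid mixing and enhanced dissipation were studied in \cite{CCZW,GG}.

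Outside the shear setting, uniform exponential mixing is known for several random flows \cite{BBPS,CIS}. The negative result closest to ours is due to Cooperman, Iyer, Rowan and Son \cite{CIRS}, who construct exponentially mixing flows that do not enhance dissipation. Their velocity fields depend on time and on $\nu$, and are bounded uniformly in $\nu$ only in $C^0$.

In this paper we compare $\M_*$ directly with $\M_0$, without computing either one. For analytic and smooth profiles, this reduces algebraic mixing with diffusion to the same problem without diffusion. We also show that no such principle holds in general, even for a fixed steady shear on $\T^2$.

\subsection{Statement of results}

Our first result makes no assumption on the critical points of $b$, which may be degenerate and may form a singular variety of positive dimension.

\begin{theorem}\label{thm:analytic}
Let $d\ge1$ and let $b:\T^d\to\R$ be real analytic. There exists $C>0$, depending only on $b$, such that
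\begin{equation}\label{eq:comparison}
\M_*(t)\le\frac Ct\int_0^t\M_0(\tau)\dee\tau\qquad\text{for all }t>0.
\end{equation}
Moreover, for every $p>0$ and $q\in\R$,
\begin{equation}\label{eq:equivalence}
\M_0(t)\lesssim\langle t\rangle^{-p}\log^q(2+t)\quad\Longleftrightarrow\quad\M_*(t)\lesssim\langle t\rangle^{-p}\log^q(2+t).
\end{equation}
\end{theorem}

With finitely many derivatives we lose part of the exponent.

\begin{theorem}\label{thm:Cr}
Let $d\ge1$, let $r\ge2$ be an integer, and let $b\in C^r(\T^d)$. If $\M_0(t)\lesssim\langle t\rangle^{-p}$ for some $p>0$, then
\[
\M_*(t)\lesssim\langle t\rangle^{-p+\frac{2(d+1)}r}.
\]
In particular, if $b\in C^\infty(\T^d)$, then $\M_*(t)\lesssim_\varepsilon\langle t\rangle^{-p+\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

The last theorem shows that a loss of order $1/r$ does occur, and that diffusion can undo mixing completely on most of the domain.

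\begin{theorem}\label{thm:recurrence}
Let $d=1$, $r\in\{2,3,\dots\}\cup\{\infty\}$ and $\varepsilon\in(0,1)$. There exist $b\in C^r(\T)$, a closed set $\Sigma\subseteq\T$ with $|\T\setminus\Sigma|<\varepsilon$, and positive sequences $t_j\to\infty$ and $\nu_j\to0$ with the following properties.
\begin{enumerate}
\item The flow is mixing. If $r<\infty$, then $\M_0(t)\lesssim\langle t\rangle^{-\frac1{20r}}$.
\item For every $f_0\in L^2(\T^2)$, the solutions $f^{\nu_j}$ of \eqref{eq:ADE} with $\nu=\nu_j$ satisfy
\[
\|f^{\nu_j}(t_j)-f_0\|_{L^2(\T\times\Sigma)}\to0\qquad\text{as }j\to\infty.
\]
\end{enumerate}
Consequently, $\limsup_{t\to\infty}\M_*(t)>0$.
\end{theorem}

Thus a shear that is $C^\infty$ and mixes at an algebraic rate always mixes uniformly in the diffusivity. This is false if $C^\infty$ is replaced by any $C^r$, and false if the algebraic rate is dropped. To our knowledge, Theorem~\ref{thm:recurrence} gives the first fixed steady flow that mixes but does not mix uniformly in the diffusivity.

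\begin{remark}
Lemma~\ref{lem:endpoint} below also gives the exact rate for generic profiles in higher dimensions. If $b$ is a smooth Morse function and $t\ge2$, then $\M_0(t)$ and $\M_*(t)$ are both comparable to $t^{-1}\log t$ when $d=2$, and to $t^{-1}$ when $d\ge3$.
\end{remark}

\begin{remark}
For smooth, non-analytic profiles with $d=1$ and critical points of finite order, the results of \cite{AB,LL} have no $\varepsilon$ loss and are sharper than Theorem~\ref{thm:Cr}. We do not track the additional exponential decay factor obtained in \cite{AB}, and we do not treat cross-sections with boundary.
\end{remark}

\subsection{Discussion of the proof}

As in \cite{LL}, we use the stochastic representation of solutions. Let $W$ be a standard Brownian motion in $\R^d$. For $t\in\R$ and $\ell\ge0$, define
\begin{equation}\label{eq:T}
T_{t,\ell}\,g(y)=\E\left[\exp\left(-it\int_0^1b(y+\ell W_s)\dee s\right)g(y+\ell W_1)\right].
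\end{equation}
By the Feynman--Kac formula and Brownian scaling, the Fourier coefficients of $f$ in $x$ satisfy
\begin{equation}\label{eq:modes}
f_k(t)=e^{-k^2\ell^2/2}\,T_{kt,\ell}\,f_k(0),\qquad\ell=\sqrt{2\nu t}.
\end{equation}
We write $\|\cdot\|_\mix$ for the operator norm from $H^1(\T^d)$ to $H^{-1}(\T^d)$ and identify a function with multiplication by it. Set
\[
\mu_0(t)=\|e^{-itb}\|_\mix,\qquad\mu_*(t)=\sup_{\ell\ge0}e^{-\ell^2/2}\|T_{t,\ell}\|_\mix,\qquad\bar\mu(t)=\frac1t\int_0^t\mu_0(\tau)\dee\tau.
\]
Plancherel's theorem gives the first two of the relations
\begin{equation}\label{eq:reduction}
\M_0(t)=\sup_{k\ge1}\mu_0(kt),\qquad\M_*(t)\le\sup_{k\ge1}\mu_*(kt),\qquad\mu_0(t)\gtrsim\langle t\rangle^{-1}.
\end{equation}
The third follows by applying $e^{-itb}$ to the function $e^{itb}$.

In \cite{LL}, the random phase in \eqref{eq:T} is analyzed path by path near each critical point. This is difficult in higher dimensions, where the decay rate of an oscillatory integral can deteriorate under arbitrarily small perturbations of the phase \cite{Var}. We take the expectation first. Up to negligible errors, it turns $T_{t,\ell}$ into a superposition of translations followed by the multipliers
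\[
m_z(y)=e^{-itb(y)}K(J(y),z),\qquad z\in\R^d.
\]
Here $J(y)$ is a rescaled Taylor polynomial of $b$ at $y$, and $K$ is a rapidly decaying function that does not depend on $b$, $t$ or $\ell$. The phase is now the inviscid one. The amplitude can vary on very small scales, but it is a superposition of indicator functions of sets of bounded complexity.

This is the setting of the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. It bounds the integral of $m_z$ over a box by the largest volume of a slab $\{|tb-\lambda|\le1\}$ in that box. Such volumes are in turn bounded by time averages of inviscid oscillatory integrals. To sum over all boxes without a logarithmic loss, we use a dyadic form of the Maz'ya--Verbitsky description of multipliers from $H^1$ to $H^{-1}$ \cite{MV}. A $C^r$ profile is close to a polynomial only on small cubes, and the number of these cubes accounts for the loss in Theorem~\ref{thm:Cr}.

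The profile in Theorem~\ref{thm:recurrence} is a sum $\sum b_j$ of increasingly fine plateau functions. The plateau heights are chosen at random, in the spirit of Salem's construction \cite{Sal}, so that the inviscid flow mixes. At time $t_j$, the first $j$ terms have carried every point of $\T\times\Sigma$ around the torus a whole number of times. The scalar on $\T\times\Sigma$ is therefore mixed at that moment only because of the remaining terms. We choose the diffusion length to be much smaller than the plateaus of $b_j$ and much larger than the wavelength of $b_{j+1}$. Diffusion then averages out the remaining terms, as in Taylor dispersion and in \cite{CIRS}, and the initial state reappears.

Implicit constants may depend on $b$, $d$, $r$ and the constants in the hypotheses, but never on $t$, $\nu$, $\ell$ or $z$.

\section{Key stochastic lemmas}\label{sec:stochastic}

Fix an integer $r\ge2$ such that $b\in C^r(\T^d)$, and set
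\[
N=r-1,\qquad\delta=2/r.
\]
Let $\mathcal P\cong\R^D$ be the space of real polynomials on $\R^d$ of degree at most $N$ that vanish at the origin. We write $|P|$ for the norm of the coefficient vector. Define $J(y)=J_{t,\ell}(y)\in\mathcal P$ by
\begin{equation}\label{eq:J}
J(y)(u)=t\sum_{1\le|\alpha|\le N}\frac{\ell^{|\alpha|}\partial^\alpha b(y)}{\alpha!}\,u^\alpha.
\end{equation}
Let $\beta_s=W_s-sW_1$ be the Brownian bridge. For $P\in\mathcal P$ and $z\in\R^d$, put
\[
\Phi(P,z)=\E\exp\left(-i\int_0^1P(\beta_s+sz)\dee s\right),\qquad K(P,z)=(2\pi)^{-d/2}e^{-|z|^2/2}\,\Phi(P,z).
\]
The following bound is a form of hypoellipticity. We give a direct proof.

\begin{lemma}\label{lem:Schwartz}
For every $A>0$ and every multi-index $\gamma$,
\[
|\partial_P^\gamma K(P,z)|\lesssim_{A,\gamma}\langle P\rangle^{-A}e^{-|z|^2/4}.
\]
\end{lemma}

\begin{proof}
Differentiation under the expectation gives $|\partial_P^\gamma\Phi|\lesssim_\gamma\langle z\rangle^{N|\gamma|}$. On unit balls of $\mathcal P$ we have the interpolation inequality $\|\partial_P^\gamma\Phi\|_{L^\infty}^2\lesssim_\gamma\|\Phi\|_{L^\infty}\|\Phi\|_{C^{2|\gamma|}}$. It therefore suffices to prove that, for each integer $L\ge1$,
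\begin{equation}\label{eq:Phidecay}
|\Phi(P,z)|\lesssim_L\langle z\rangle^{NL}|P|^{-L/N}.
\end{equation}

\textbf{Step 1}: We use the van der Corput estimate of \cite[Proposition 2.1]{SW}. If $P\in\mathcal P$ and $\Omega$ is a convex subset of the unit ball $B_1$, then
\[
\left|\int_\Omega e^{-iP}\psi\right|\lesssim|P|^{-1/N}\|\psi\|_{C^1(B_1)}.
\]
Translating a polynomial by $v$ changes the norm of its nonconstant coefficients by a factor of at most $C\langle v\rangle^N$. We may thus tile $\R^d$ by small cubes and sum this estimate against a Gaussian density. For a centered Gaussian vector $\xi$ with covariance $(4L)^{-1}\mathrm{Id}$, we obtain
\begin{equation}\label{eq:vdC}
|\E e^{-iP(\xi)}|\lesssim_L|P|^{-1/N}.
\end{equation}

\textbf{Step 2}: Divide $[0,1]$ into equal intervals $I_1,\dots,I_L$, and let $e_j$ be the tent function of height $1$ supported on $I_j$. The vectors $\xi_j=(4L)^{-1}\int_0^1e_j'\dee W$ are independent, with covariance $(4L)^{-1}\mathrm{Id}$. Computing covariances shows that they are independent of the path
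\[
Z_s=\beta_s+sz-\sum_{j=1}^Le_j(s)\xi_j.
\]
We have
\[
\int_0^1P(\beta_s+sz)\dee s=\sum_{j=1}^LP_j(\xi_j),\qquad P_j(u)=\int_{I_j}P(Z_s+e_j(s)u)\dee s.
\]
Let $R=1+\sup_s|Z_s|$, and denote the coefficients of $P$ by $c_\alpha$. For $|\alpha|\ge1$, the coefficient of $u^\alpha$ in $P_j$ equals
\[
\frac{c_\alpha}{L(|\alpha|+1)}+O\Big(R^N\max_{|\alpha'|>|\alpha|}|c_{\alpha'}|\Big).
\]
Solving this triangular system from the top degree down gives $|P|\lesssim_LR^{N^2}|P_j-P_j(0)|$. Conditionally on $Z$, the expectation defining $\Phi$ is a product of $L$ factors. By \eqref{eq:vdC}, each is $O_L(R^N|P|^{-1/N})$. Since $\E R^{NL}\lesssim_L\langle z\rangle^{NL}$, this proves \eqref{eq:Phidecay}.
\end{proof}

To handle long diffusion lengths we need the following condition: there exists $\eta>0$ such that
\begin{equation}\label{eq:ND}
\langle J_{t,\ell}(y)\rangle\gtrsim t^\eta\qquad\text{for all }t\ge1,\ y\in\T^d,\text{ and }\ell=t^{-\delta}.
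\end{equation}

\begin{remark}\label{rmk:finitetype}
Suppose that $b$ is smooth and that $\sum_{1\le|\alpha|\le n}|\partial^\alpha b|$ never vanishes. Take $r=4n$. Then $|J_{t,\ell}|\gtrsim t\ell^n$ for $\ell\le1$, so \eqref{eq:ND} holds with $\eta=1/2$. By compactness, every nonconstant analytic profile has this property for some $n$.
\end{remark}

\begin{lemma}\label{lem:representation}
Let $t\ge1$ and $m_z(y)=e^{-itb(y)}K(J_{t,\ell}(y),z)$. If $\ell\le t^{-\delta}$, then
\begin{equation}\label{eq:short}
\|T_{t,\ell}\|_\mix\lesssim\int_{\R^d}\|m_z\|_\mix\dee z+\frac1t.
\end{equation}
If $\ell>t^{-\delta}$ and \eqref{eq:ND} holds, then $e^{-\ell^2/2}\|T_{t,\ell}\|_\mix\lesssim1/t$.
\end{lemma}

\begin{proof}
Let $\ell\le t^{-\delta}$, so that $t\ell^r\le1/t$. Taylor's theorem gives
\[
t\int_0^1b(y+\ell W_s)\dee s=tb(y)+\int_0^1J(y)(W_s)\dee s+O\Big(t^{-1}\sup_{s\le1}|W_s|^r\Big).
\]
We insert this in \eqref{eq:T} and condition on $W_1=z$ to obtain
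\begin{equation}\label{eq:superposition}
T_{t,\ell}\,g(y)=\int_{\R^d}m_z(y)g(y+\ell z)\dee z+\mathcal Rg(y),
\end{equation}
where $|\mathcal Rg(y)|\lesssim t^{-1}\E\big[\sup_{s\le1}|W_s|^r\,|g(y+\ell W_1)|\big]$. Minkowski's inequality gives $\|\mathcal R\|_{L^2\to L^2}\lesssim1/t$. Translations are isometries of $H^1$, so \eqref{eq:short} follows.

Now assume \eqref{eq:ND}. By \eqref{eq:superposition} and Lemma~\ref{lem:Schwartz} with $A=1/\eta$, there exists $C_0\ge1$ such that
\[
\|T_{\tau,\tau^{-\delta}}\|_{L^2\to L^2}\le C_0/\tau\qquad\text{for all }\tau\ge1.
\]
Given $\ell>t^{-\delta}$, set $\kappa=\ell^2/(2t)$ and $\tau=(2\kappa)^{-1/(1+2\delta)}<t$. The semigroup $e^{s(\kappa\Delta-ib)}$ is contractive on $L^2$. It equals $T_{t,\ell}$ at $s=t$ and $T_{\tau,\tau^{-\delta}}$ at $s=\tau$. If $\tau\ge2C_0$, then with $n=\lfloor t/\tau\rfloor\ge1$,
\[
\|T_{t,\ell}\|_{L^2\to L^2}\le\frac{C_0}\tau\,2^{1-n}\lesssim\frac1{(n+1)\tau}\le\frac1t.
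\]
If $\tau<2C_0$, then $\kappa\gtrsim1$ and $e^{-\ell^2/2}=e^{-\kappa t}\lesssim1/t$.
\end{proof}

\section{Stationary sets: Proofs of Theorems~\ref{thm:analytic} and~\ref{thm:Cr}}

By Lemma~\ref{lem:representation}, the main task is to bound $\|m_z\|_\mix$ in terms of $\bar\mu(t)$. By a \emph{box} we mean a product of intervals contained in $[0,2\pi]^d$. For a box $B$, let
\[
\mathcal S_t(B)=\sup_{\lambda\in\R}|\{y\in B:|tb(y)-\lambda|\le1\}|.
\]

The first lemma is \cite[Theorem 1.1]{BGZZ} with globally subanalytic families in place of semialgebraic ones, and its proof is theirs. Globally subanalytic sets and functions are those definable in the structure $\R_{\mathrm{an}}$. We only need that this class contains every set described by finitely many polynomial equations and inequalities in parameters $\theta$, in $y\in[0,2\pi]^d$, and in fixed functions of $y$ that are analytic near $[0,2\pi]^d$.

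\begin{lemma}\label{lem:stationary}
Let $E\subseteq\R^n\times[0,2\pi]^d$ and $\varphi:E\to\R$ be globally subanalytic, and denote the fibers of $E$ by $E_\theta$. There exists $C>0$ such that, for all $\theta\in\R^n$,
\[
\left|\int_{E_\theta}e^{-i\varphi(\theta,y)}\dee y\right|\le C\sup_{\lambda\in\R}V(\theta,\lambda),\qquad V(\theta,\lambda)=|\{y\in E_\theta:|\varphi(\theta,y)-\lambda|\le1\}|.
\]
\end{lemma}

\begin{proof}
The volume of the fibers of a globally subanalytic family of bounded sets is a polynomial in globally subanalytic functions of the parameters and their logarithms \cite{CLR}; see also \cite[Theorem 1.3]{CM}. Hence $V$ is definable in $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DMM}. By the monotonicity and cell decomposition theorems \cite[Chapter 3]{vdD}, $\R$ splits into points and intervals on which $V(\theta,\cdot)$ is monotone, and their number is bounded independently of $\theta$. The total variation of $V(\theta,\cdot)$ is therefore at most $C\sup_\lambda V(\theta,\lambda)$. Fubini's theorem gives
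\[
2\sin(1)\int_{E_\theta}e^{-i\varphi(\theta,y)}\dee y=\int_\R e^{-i\lambda}V(\theta,\lambda)\dee\lambda,
\]
and the right-hand side is bounded by that total variation.
\end{proof}

The next lemma turns estimates on boxes into an estimate for the mixing norm.

\begin{lemma}\label{lem:boxes}
Let $t>0$ and $m\in L^\infty(\T^d)$. If $|\int_Bm|\le\mathcal S_t(B)$ for every box $B$, then $\|m\|_\mix\lesssim\bar\mu(t)$.
\end{lemma}

\begin{proof}
For $j\ge0$, let $\mathcal D_j$ be the partition of $[0,2\pi)^d$ into cubes of side $\rho_j=2^{-j-1}\pi$. For $Q\in\mathcal D=\bigcup_j\mathcal D_j$, write $\rho_Q$ for the side, $y_Q$ for the center, and $3Q\subseteq\T^d$ for the concentric cube of side $3\rho_Q$. Fix $\phi\in C_c^\infty((-\frac32,\frac32)^d)$ with $0\le\phi\le1$ and $\phi=1$ on $[-\frac12,\frac12]^d$, and put $\phi_Q(y)=\phi((y-y_Q)/\rho_Q)$.

For a function $G\ge0$, let $G_Q$ be its essential infimum on $3Q$. For a nonnegative sequence $\sigma=(\sigma_Q)_{Q\in\mathcal D}$, define
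\[
[\sigma]=\sup\bigg\{\Big(\sum_{Q\in\mathcal D}|Q|\rho_Q^2\sigma_Q^2G_Q^2\Big)^{1/2}:G\ge0,\ \|G\|_{H^1}\le1\bigg\}.
\]
This quantity is monotone in $\sigma$ and satisfies Minkowski's inequality.

\textbf{Step 1}: We claim that if $|\int_Bm|\le\sigma_Q|Q|$ for all $Q\in\mathcal D$ and all boxes $B\subseteq Q$, then
\begin{equation}\label{eq:upper}
\|m\|_\mix\lesssim[\sigma].
\end{equation}
Write $|F|_Q=\sum_{|\alpha|\le d}\rho_Q^{|\alpha|}\|\partial^\alpha F\|_{L^\infty(Q)}$. The fundamental theorem of calculus, applied in each variable, expresses a smooth $F$ on $Q$ as a superposition of indicators of boxes with total mass $O(|F|_Q)$. Hence
\begin{equation}\label{eq:testcube}
\left|\int_QmF\right|\lesssim\sigma_Q|Q|\,|F|_Q.
\end{equation}
Let $S_j$ be the usual smooth Fourier cutoff to frequencies $\lesssim2^j$, with $S_{-1}=0$, and let $\Delta_j=S_j-S_{j-1}$. For trigonometric polynomials $g$ and $h$,
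\begin{equation}\label{eq:telescope}
gh=\sum_{j\ge0}\big(S_jg\,\Delta_jh+S_{j-1}h\,\Delta_jg\big).
\end{equation}
The rescaled Sobolev inequality and Bernstein's inequality give
\[
\sum_{Q\in\mathcal D_j}|Q|\,|\Delta_jh|_Q^2\lesssim\|\Delta_jh\|_{L^2}^2.
\]
Let $G$ be the Hardy--Littlewood maximal function of $g$. Since $S_j$ is convolution with a Schwartz kernel at scale $2^{-j}$, we have $|S_jg|_Q\lesssim G_Q$ for $Q\in\mathcal D_j$. We also have $\|G\|_{H^1}\lesssim\|g\|_{H^1}$, because the maximal operator is sublinear, bounded on $L^2$, and commutes with translations \cite{Kin}. By \eqref{eq:testcube} and the Cauchy--Schwarz inequality,
\begin{align*}
\sum_j\left|\int m\,S_jg\,\Delta_jh\right|&\lesssim\sum_j\sum_{Q\in\mathcal D_j}|Q|\sigma_QG_Q|\Delta_jh|_Q\\
&\lesssim[\sigma]\,\|G\|_{H^1}\Big(\sum_j\rho_j^{-2}\|\Delta_jh\|_{L^2}^2\Big)^{1/2}\lesssim[\sigma]\,\|g\|_{H^1}\|h\|_{H^1}.
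\end{align*}
The other half of \eqref{eq:telescope} is estimated in the same way. This proves \eqref{eq:upper}.

\textbf{Step 2}: We prove a converse. For every complex-valued $v\in C^2(\T^d)$,
\begin{equation}\label{eq:lower}
[\sigma(v)]\lesssim\|v\|_\mix,\qquad\text{where }\sigma_Q(v)=\frac1{|Q|}\left|\int v\phi_Q\right|.
\end{equation}
Since $\|\bar v\|_\mix=\|v\|_\mix$, we may assume that $v$ is real and $\|v\|_\mix\le1$. We use the Riccati substitution, as in \cite{JMV}. Let $u>0$ be the ground state of $-\Delta+v$, with eigenvalue $\lambda$. The bound $|\int vg^2|\le\|g\|_{H^1}^2$ gives $\lambda\ge-1$, and testing with a constant gives $\lambda\le1$. With $\Gamma=\nabla\log u$,
\begin{equation}\label{eq:Riccati}
v=\dv\Gamma+|\Gamma|^2+\lambda.
\end{equation}
For real $g\in H^1$, multiplying by $g^2$ and integrating yields
\[
\int|\Gamma|^2g^2=\int(v-\lambda)g^2+2\int g\,\Gamma\cdot\nabla g\le4\|g\|_{H^1}^2+\frac12\int|\Gamma|^2g^2.
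\]
Thus $U=|\Gamma|^2+1$ satisfies
\begin{equation}\label{eq:Uform}
\int Ug^2\le9\|g\|_{H^1}^2.
\end{equation}
By \eqref{eq:Riccati}, $\sigma(v)\le\sigma(\dv\Gamma)+\sigma(U)$. Fix $G\ge0$ with $\|G\|_{H^1}\le1$.

For the first term, let $\psi_Q=\rho_Q|Q|^{-1/2}\nabla\phi_Q$. These functions have mean zero and are supported in $3Q$. Hence $|\langle\psi_Q,\psi_{Q'}\rangle|\lesssim(\rho_{Q'}/\rho_Q)^{1+d/2}$ when $\rho_{Q'}\le\rho_Q$, and the product vanishes unless $3Q$ meets $3Q'$. Schur's test with weights $|Q|^{1/2}$ gives $\sum_Q|\langle F,\psi_Q\rangle|^2\lesssim\|F\|_{L^2}^2$ for every vector field $F$. We now use a level set argument from \cite{CWW}. If $G_Q>\theta$, then $\Gamma=\Gamma\one_{\{G>\theta\}}$ a.e.\ on $3Q$. Therefore
\begin{align*}
\sum_Q|Q|\rho_Q^2\sigma_Q(\dv\Gamma)^2G_Q^2&=\sum_Q|\langle\Gamma,\psi_Q\rangle|^2G_Q^2\le\int_0^\infty2\theta\sum_Q|\langle\Gamma\one_{\{G>\theta\}},\psi_Q\rangle|^2\dee\theta\\
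&\lesssim\int|\Gamma|^2G^2\lesssim1.
\end{align*}

For the second term we argue by duality. Let $a_Q\ge0$ satisfy $\sum_Q|Q|a_Q^2\le1$, and define
\[
H=\sup_Qa_Q\one_Q,\qquad F=\sum_{j\ge0}\rho_je^{\rho_j^2\Delta}H.
\]
We have $\|H\|_{L^2}\le1$ and $\sum_j\rho_je^{-\rho_j^2|\xi|^2}\lesssim\langle\xi\rangle^{-1}$, so $\|F\|_{H^1}\lesssim1$. If $Q\in\mathcal D_j$, then $e^{\rho_j^2\Delta}H\gtrsim a_Q$ on $3Q$. The cubes $3Q$ of one generation have bounded overlap, so $\sum_Q\rho_Qa_Q\phi_Q\lesssim F$. By \eqref{eq:Uform} and the Cauchy--Schwarz inequality,
\[
\sum_Q|Q|a_Q\rho_Q\sigma_Q(U)G_Q\le\int UG\sum_Q\rho_Qa_Q\phi_Q\lesssim\int UGF\lesssim1.
\]
Hence $[\sigma(U)]\lesssim1$, and \eqref{eq:lower} follows.

\textbf{Step 3}: We conclude with a classical Fourier bound for concentration functions; compare \cite[Section 1.1]{BGZZ}. The Fej\'er kernel $\int_{-1}^1(1-|s|)e^{-is\theta}\dee s$ is nonnegative, and it is at least $1/2$ for $|\theta|\le1$. Take $\theta=tb(y)-\lambda$ and integrate against $\phi_Q$. This gives
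\[
\sigma_Q:=\frac{\mathcal S_t(Q)}{|Q|}\lesssim\int_0^1\sigma_Q(e^{-istb})\dee s.
\]
By hypothesis, Step 1 applies to $m$ with this $\sigma$. From \eqref{eq:upper}, Minkowski's inequality and \eqref{eq:lower}, we obtain $\|m\|_\mix\lesssim\int_0^1\mu_0(st)\dee s=\bar\mu(t)$.
\end{proof}

We can now prove the comparison principle for a single Fourier mode.

\begin{lemma}\label{lem:comparison}
Assume \eqref{eq:ND}. For $t\ge1$ we have $\mu_*(t)\lesssim t^{d\delta}\bar\mu(t)$. If $b$ is analytic, then $\mu_*(t)\lesssim\bar\mu(t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:reduction}, $\bar\mu(t)\gtrsim1/t$. In view of Lemma~\ref{lem:representation}, we only need to estimate $\|m_z\|_\mix$ for $\ell\le t^{-\delta}$. Order $\mathcal P\cong\R^D$ coordinatewise, and let $\widetilde K=\partial_1\cdots\partial_DK$ be the mixed derivative in the coefficients of $P$. Lemma~\ref{lem:Schwartz} gives
\begin{equation}\label{eq:orthants}
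K(P,z)=\int_{\R^D}\one_{\{P\ge\zeta\}}\widetilde K(\zeta,z)\dee\zeta,\qquad\int_{\R^D}|\widetilde K(\zeta,z)|\dee\zeta\lesssim e^{-|z|^2/4}.
\end{equation}

\textit{Case 1}: Suppose that $b$ is analytic. The sets $\{y\in B:J_{t,\ell}(y)\ge\zeta\}$ and the phases $tb$ form a globally subanalytic family, whose parameters are $t$, $\ell$, $\zeta$ and the corners of $B$. Lemma~\ref{lem:stationary} and \eqref{eq:orthants} imply $|\int_Bm_z|\lesssim e^{-|z|^2/4}\mathcal S_t(B)$ for every box $B$. By Lemma~\ref{lem:boxes}, $\|m_z\|_\mix\lesssim e^{-|z|^2/4}\bar\mu(t)$, and we integrate in $z$.

\textit{Case 2}: For $b\in C^r$, divide $[0,2\pi)^d$ into $O(t^{d\delta})$ cubes of side at most $t^{-\delta}$. On each cube, let $\tilde b$ be the Taylor polynomial of $b$ of degree $N$ at the center. Define $\tilde J$ and $\tilde m_z$ on that cube using $\tilde b$ in place of $b$. For $|\alpha|\le N$ we have $|\partial^\alpha(b-\tilde b)|\lesssim t^{-\delta(r-|\alpha|)}$. Consequently,
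\[
t|b-\tilde b|+|J-\tilde J|\lesssim t^{-1},\qquad\|m_z-\tilde m_z\|_{L^\infty}\lesssim t^{-1}e^{-|z|^2/4}.
\]
We apply Lemma~\ref{lem:stationary} on the intersection of $B$ with each cube, now including the coefficients of $\tilde b$ among the parameters. Every set $\{|t\tilde b-\lambda|\le1\}$ is covered by $O(1)$ sets of the form $\{|tb-\lambda'|\le1\}$. Summing over the cubes gives
\[
\left|\int_B\tilde m_z\right|\lesssim t^{d\delta}e^{-|z|^2/4}\mathcal S_t(B).
\]
Lemma~\ref{lem:boxes} then yields $\|m_z\|_\mix\lesssim t^{d\delta}e^{-|z|^2/4}\bar\mu(t)$.
\end{proof}

The time average $\bar\mu$ loses a logarithm when the decay exponent is $1$. The next lemma removes this loss. Let $\rk(b)$ be the smallest rank of the Hessian of $b$ at a critical point.

\begin{lemma}\label{lem:endpoint}
Let $b\in C^\infty(\T^d)$ and $t\ge2$.
\begin{enumerate}
\item If $\rk(b)\ge3$, then $\mu_0(t)$ and $\mu_*(t)$ are comparable to $t^{-1}$.
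\item If $\rk(b)=2$, then $\mu_0(t)$ and $\mu_*(t)$ are comparable to $t^{-1}\log t$.
\item If $\rk(b)\le1$, then $\mu_0(t)\gtrsim t^{-7/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $w=(|\nabla b|^2+t^{-1})^{-1}$. Then $1\lesssim w\le t$, and for $j\le2$,
\[
|\nabla^jw|\lesssim w^{1+j/2},\qquad|\nabla^j(w\nabla b)|\lesssim w^{(1+j)/2}.
\]

\textbf{Upper bounds}: Let $\rk(b)\ge2$. Then $|\nabla b|+|\nabla^2b|\gtrsim1$, so \eqref{eq:ND} holds with $r=8$ by Remark~\ref{rmk:finitetype}. It again suffices to estimate $m_z$ for $\ell\le t^{-\delta}$. We have $|J|\gtrsim t\ell|\nabla b|+t\ell^2$, and hence
\[
|\nabla J|+|\nabla^2J|\lesssim t\ell\le w^{1/2}\big(t\ell|\nabla b|+(t\ell^2)^{1/2}\big)\lesssim w^{1/2}\langle J\rangle.
\]
By Lemma~\ref{lem:Schwartz}, the amplitude $a=e^{|z|^2/4}K(J,z)$ satisfies $|\nabla^ja|\lesssim w^{j/2}$ for $j\le2$.

Since $e^{-itb}=t^{-1}w\,(1+i\nabla b\cdot\nabla)e^{-itb}$, integration by parts gives
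\[
\int e^{-itb}aF=\int e^{-itb}(\mathcal La)F-\frac it\int e^{-itb}aw\nabla b\cdot\nabla F,\qquad\mathcal La=\frac{wa-i\dv(aw\nabla b)}t.
\]
The bounds above imply $|\mathcal La|\lesssim w/t\le1$, $|\nabla\mathcal La|\lesssim w^{3/2}/t$ and $|\mathcal L^2a|\lesssim w^2/t^2$. Using the identity twice with $F=gh$, we find
\begin{equation}\label{eq:twice}
\left|\int e^{-itb}agh\right|\lesssim\frac1t\int w^{1/2}|\nabla(gh)|+\frac1{t^2}\int w^2|gh|.
\end{equation}
Near each critical point, $\rk(b)$ of the functions $\partial_ib$ have independent differentials and can be completed to a coordinate system. In these coordinates $|\nabla b|\ge|y'|$, with $y'\in\R^{\rk(b)}$. Away from the critical set, $w$ is bounded.

If $\rk(b)\ge3$, Hardy's inequality in $y'$ and a partition of unity give $\int w|g|^2\lesssim\|g\|_{H^1}^2$. Thus $\int w^2|g|^2\lesssim t\|g\|_{H^1}^2$, and \eqref{eq:twice} yields $\mu_*(t)\lesssim t^{-1}$.

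If $\rk(b)=2$, we use instead $\|g\|_{L^n(\R^2)}\lesssim\sqrt n\,\|g\|_{H^1(\R^2)}$ in $y'$, with $n=2+\log(1/\theta)$. H\"older's inequality then gives
\[
\int_{\{|\nabla b|\le\theta\}}|g|^2\lesssim\theta^2\log(2/\theta)\|g\|_{H^1}^2,\qquad0<\theta\le1.
\]
Summing over dyadic $\theta\ge t^{-1/2}$ shows that $\int w|g|^2\lesssim\log^2t\,\|g\|_{H^1}^2$ and $\int w^2|g|^2\lesssim t\log t\,\|g\|_{H^1}^2$. By \eqref{eq:twice}, $\mu_*(t)\lesssim t^{-1}\log t$.

\textbf{Lower bounds}: By \eqref{eq:reduction}, we may assume that $\rk(b)\le2$ and that $t$ is large. For real $g\in H^1$, let $X=\|w^{1/2}g\|_{L^2}/\|g\|_{H^1}$. The function $h=e^{itb}wg$ satisfies $\|h\|_{H^1}\lesssim t(1+X)\|g\|_{H^1}$ and $\int e^{-itb}gh=X^2\|g\|_{H^1}^2$. Therefore
\begin{equation}\label{eq:X}
\mu_0(t)\gtrsim X/t\qquad\text{whenever }X\ge1.
\end{equation}
Place a critical point of minimal rank at the origin. Choose orthonormal coordinates $y=(y',y'')$ with $y''$ along the kernel of the Hessian, so that $|\nabla b|\lesssim|y'|+|y|^2$. With $s=t^{-1/4}$, we have $w\gtrsim(|y'|^2+s^4)^{-1}$ for $|y|\le2s$.

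If $\rk(b)\le1$, take $g$ to be a bump function at scale $s$. Then $\int wg^2\gtrsim s^{d-3}$ and $\|g\|_{H^1}^2\lesssim s^{d-2}$, so $X\gtrsim t^{1/8}$. If $\rk(b)=2$, let $\chi$ be a bump function supported in the unit ball with $\chi(0)=1$, and take
\[
g(y)=\chi(y''/s)\min\{\log_+(s/|y'|),\,\log(1/s)\}.
\]
Then $\int wg^2\gtrsim s^{d-2}\log^3t$ and $\|g\|_{H^1}^2\lesssim s^{d-2}\log t$, so $X\gtrsim\log t$. In both cases \eqref{eq:X} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
If $b$ is constant, then $\M_0=\M_*=1$. Otherwise Remark~\ref{rmk:finitetype} and Lemma~\ref{lem:comparison} give $\mu_*(t)\lesssim\bar\mu(t)$ for $t\ge1$. The same bound holds for $t\le1$, since there $\mu_*\le1\lesssim\bar\mu$. By \eqref{eq:reduction},
\[
\M_*(t)\lesssim\sup_{k\ge1}\frac1t\int_0^t\mu_0(k\tau)\dee\tau\le\frac1t\int_0^t\M_0(\tau)\dee\tau,
\]
which is \eqref{eq:comparison}.

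Only the forward implication in \eqref{eq:equivalence} needs proof. For $p<1$ it follows from \eqref{eq:comparison}. For $p\ge1$, the hypothesis rules out case (3) of Lemma~\ref{lem:endpoint}. In the other two cases, $\M_*(t)\le\sup_k\mu_*(kt)\lesssim\mu_0(t)\le\M_0(t)$ for $t\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cr}]
Since $\M_*\le1$, we may assume $p>2(d+1)/r\ge2\delta$. Also $p\le1$ by \eqref{eq:reduction}. We first deduce \eqref{eq:ND} from the inviscid estimate.

Let $t\ge1$, $\ell=t^{-\delta}$ and $y_0\in\T^d$. By Taylor's theorem, $t|b-b(y_0)|\le C\langle J(y_0)\rangle$ on the ball of radius $\ell$ about $y_0$. Put $\tau=t/(C\langle J(y_0)\rangle)$, so that $\tau|b-b(y_0)|\le1$ on this ball. A real bump function $g$ adapted to the ball satisfies
\[
\left|\int e^{-i\tau b}g^2\right|\ge\cos(1)\|g\|_{L^2}^2\gtrsim\ell^2\|g\|_{H^1}^2.
\]
Hence $t^{-2\delta}\lesssim\mu_0(\tau)\lesssim\tau^{-p}$. This is \eqref{eq:ND} with $\eta=1-2\delta/p>0$.

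Lemma~\ref{lem:comparison} now gives, for $t\ge1$,
\[
\mu_*(t)\lesssim t^{2d/r}\,t^{-p}\log(2+t)\lesssim t^{-p+2(d+1)/r}.
\]
The exponent is negative, so the theorem follows from \eqref{eq:reduction}.
\end{proof}

\section{Diffusion-induced recurrence: Proof of Theorem~\ref{thm:recurrence}}

Throughout this section $d=1$. Let $n$ be a large integer. For $j\ge0$, define
\[
\begin{cases}
n_j=n^{2^j},\quad t_j=n_j^{20r}&\text{if }r<\infty,\\
n_j=4^jn,\quad t_j=n^{40\cdot2^j}&\text{if }r=\infty.
\end{cases}
\]
In both cases $t_j=t_{j-1}^2$. Put $A_j=2\pi n_j/t_{j-1}$. We fix $n\ge4$ so large that, for all $j\ge1$,
\begin{equation}\label{eq:parameters}
A_j\le\frac1{n_j},\qquad2t_je^{-n_j/2}<1,\qquad n_j\le n_{j-1}^2,\qquad\sum_{i\ge1}\frac{2\pi}{n_i}<\varepsilon.
\end{equation}
We begin by choosing the heights of the plateaus.

\begin{lemma}\label{lem:heights}
For each $j\ge1$ there exist numbers $v_{j,1},\dots,v_{j,n_j^3}\in(0,A_j]\cap\frac{2\pi}{t_j}\Z$ such that
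\[
\bigg|\frac1{n_j^3}\sum_{a=1}^{n_j^3}\cos(tv_{j,a})\bigg|\le\frac3{n_j}\qquad\text{for all }t\in[t_{j-1}/2,\,t_j/2].
\]
\end{lemma}

\begin{proof}
Choose the numbers independently and uniformly from $\frac{2\pi}{t_j}\{1,\dots,H\}$, where $H=n_jt_{j-1}$. For $t$ in the stated interval, summing a geometric series gives
\[
|\E\cos(tv_{j,a})|\le\frac1{H\sin(\pi t/t_j)}\le\frac{t_j}{2tH}\le\frac1{n_j}.
\]
By Hoeffding's inequality, the average over $a$ differs from its mean by more than $1/n_j$ with probability at most $2e^{-n_j/2}$. The interval contains at most $t_j$ integers. By \eqref{eq:parameters}, there is a choice for which the average has modulus at most $2/n_j$ at all of them. The average is Lipschitz in $t$ with constant $A_j\le1/n_j$, so the lemma follows.
\end{proof}

We now build the profile. Let $\chi:[0,1]\to[0,1]$ increase from $0$ to $1$, with $\chi'(s)$ proportional to $(s(1-s))^r$ if $r<\infty$, and to $e^{-1/(s(1-s))}$ if $r=\infty$.

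The only \emph{plateau} of generation $0$ is $[0,2\pi]$, of length $L_0=2\pi$. For $j\ge1$, divide each plateau of generation $j-1$ into $2n_j^3$ \emph{cells} of equal length $c_j$. Each cell consists of a closed central plateau of length $L_j$ and two \emph{ramps} of length $h_j$, where
\[
c_j=\frac{L_{j-1}}{2n_j^3},\qquad h_j=\frac{c_j}{2n_j},\qquad L_j=c_j-2h_j.
\]
These are the plateaus and ramps of generation $j$. Let $\Sigma_j$ be the union of the plateaus of generation $j$, and let $\Sigma=\bigcap_j\Sigma_j$. The ramps of generation $j$ have total length at most $2\pi/n_j$, so $|\T\setminus\Sigma|<\varepsilon$.

Within each plateau of generation $j-1$, assign to the cells, from left to right, the heights
\[
v_{j,1},\ -v_{j,1},\ v_{j,2},\ -v_{j,2},\ \dots
\]
On a cell of height $v$, let $b_j=v$ on the central plateau. On its ramps let $b_j=v\chi(s/h_j)$, where $s$ is the distance to the boundary of the cell. Set $b_j=0$ outside $\Sigma_{j-1}$, and define
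\[
b=\sum_{j\ge1}b_j.
\]

Let us check that $b\in C^r(\T)$. Each $b_j$ belongs to $C^r(\T)$, and $\|b_j\|_{C^k}\lesssim_kA_jh_j^{-k}$ for finite $k\le r$. Moreover, $h_j\ge n_j^{-5}\prod_{1\le i<j}n_i^{-4}$. If $r<\infty$, this gives $h_j\ge n_j^{-9}$ and
\[
\|b_j\|_{C^r}\lesssim n_j^{1-10r+9r}\le n_j^{-1},
\]
which is summable. If $r=\infty$, then $\log(1/h_j)\lesssim j^2$ while $\log(1/A_j)\gtrsim2^j$, so the series converges in every $C^k$.

The theorem follows from the next two lemmas.

\begin{lemma}\label{lem:inviscid}
Let $\Lambda(t)=\sup_I|\int_Ie^{-itb(y)}\dee y|$, where $I$ ranges over the subintervals of $[0,2\pi]$. Then $\Lambda(t)\to0$ as $t\to\infty$. If $r<\infty$, then $\Lambda(t)\lesssim\langle t\rangle^{-\frac1{20r}}$.
\end{lemma}

\begin{lemma}\label{lem:return}
Let $\ell_j=L_j/n_{j+1}$. For all $j\ge1$ and $k\in\Z$,
\[
\int_\Sigma\E\left|\exp\left(-ikt_j\int_0^1b(y+\ell_jW_s)\dee s\right)-1\right|\dee y\lesssim\frac{|k|}{n_{j+1}}.
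\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:recurrence}]
Integration by parts gives
\[
\left|\int_\T e^{-itb}gh\right|\lesssim\Lambda(t)\|gh\|_{W^{1,1}}\lesssim\Lambda(t)\|g\|_{H^1}\|h\|_{H^1}.
\]
Thus $\mu_0\lesssim\Lambda$, and (1) follows from Lemma~\ref{lem:inviscid} and \eqref{eq:reduction}.

Set $\nu_j=\ell_j^2/(2t_j)$. Since $\ell_j\to0$, Lemma~\ref{lem:return} shows that $T_{kt_j,\ell_j}g\to g$ in $L^1(\Sigma)$ for each $k$ and each continuous $g$. These functions are uniformly bounded, so the convergence also holds in $L^2(\Sigma)$. By \eqref{eq:modes}, this proves (2) for trigonometric polynomials. The solution operators are contractions on $L^2(\T^2)$, so (2) extends to all data by density.

Finally, take $f_0=\cos x$. The maximum principle gives $|f^{\nu_j}|\le1$, and (2) implies
\[
\liminf_{j\to\infty}\int_{\T^2}f^{\nu_j}(t_j)\cos x\dee x\dee y\ge\pi(2\pi-\varepsilon)-2\pi\varepsilon>0.
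\]
Hence $\M_*(t_j)$ does not tend to zero.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:inviscid}]
Let $t\in[t_{j-1}/2,t_j/2]$ with $j\ge2$. We split $I$ into $I\cap\Sigma_{j-1}$ and its intersections with the ramps of generations $1,\dots,j-1$.

\textbf{The plateaus}: Let $\Pi$ be a plateau of generation $j-1$. On $\Pi$, the sum $b_1+\dots+b_{j-1}$ is constant. The tail $b_{j+1}+b_{j+2}+\cdots$ is the same function, up to translation, on all plateaus of generation $j$. By Lemma~\ref{lem:heights},
\[
\left|\int_\Pi e^{-itb}\dee y\right|\le L_j\bigg|\sum_{a=1}^{n_j^3}2\cos(tv_{j,a})\bigg|+|\Pi\setminus\Sigma_j|\le\frac{4|\Pi|}{n_j}.
\]
At most two such plateaus meet $I$ without being contained in it, and each has length $L_{j-1}\lesssim n_{j-1}^{-3}\le n_j^{-1}$. The contribution of $I\cap\Sigma_{j-1}$ is therefore $O(1/n_j)$.

\textbf{The ramps}: Define
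\[
\omega(\lambda)=\sup_{|\lambda'|\ge\lambda}\ \sup_{I'\subseteq[0,1]}\left|\int_{I'}e^{-i\lambda'\chi(s)}\dee s\right|\le1,
\]
where $I'$ ranges over intervals. Since $\chi'>0$ on $(0,1)$, integration by parts away from the endpoints shows that $\omega(\lambda)\to0$ as $\lambda\to\infty$. On a ramp of generation $k$ we have $b=\mathrm{const}+v\chi(s/h_k)$ with $|v|\ge1/t_k$. This ramp contributes at most $h_k\omega(t/t_k)$. Adding all the contributions gives
\begin{equation}\label{eq:Lambda}
\Lambda(t)\lesssim\frac1{n_j}+\sum_{k=1}^{j-1}\frac{\omega(t/t_k)}{n_k}.
\end{equation}

\textbf{Conclusion}: The right-hand side of \eqref{eq:Lambda} tends to zero by dominated convergence. If $r<\infty$, put $p=1/(20r)$, so that $n_k=t_k^p$. In this case $\chi$ is a polynomial of degree $2r+1$, and van der Corput's lemma gives $\omega(\lambda)\lesssim\min\{1,\lambda^{-1/(2r+1)}\}\le\lambda^{-2p}$. Hence
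\[
\Lambda(t)\lesssim t_j^{-p}+t^{-2p}\sum_{k<j}t_k^p\lesssim t_j^{-p}+t^{-2p}t_{j-1}^p\lesssim t^{-p}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:return}]
We may assume $k\ne0$. Write $b=b^-+b^+$, where $b^-=b_1+\dots+b_j$, and abbreviate $\ell=\ell_j$.

\textbf{Estimate of $b^-$}: Each of $t_1,\dots,t_j$ divides $t_j$. Thus $t_jb^-$ is a constant integer multiple of $2\pi$ on every plateau of generation $j$. For a given path $W$, it follows that
\[
\exp\left(-ikt_j\int_0^1b^-(y+\ell W_s)\dee s\right)=1
\]
for all $y\in\Sigma_j$, except those within distance $\ell\sup_{s\le1}|W_s|$ of an endpoint of their plateau. There are at most $2\pi/L_j$ plateaus. The exceptional set therefore has expected measure $O(\ell/L_j)=O(1/n_{j+1})$.

\textbf{Estimate of $b^+$}: Each $b_i$ integrates to zero over the two adjacent cells with heights $\pm v_{i,a}$. Hence $\Psi(y)=\int_0^yb^+$ is $2\pi$-periodic, and
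\[
\|\Psi\|_{L^\infty}\le\sum_{i>j}A_ic_i=\sum_{i>j}\frac{\pi L_{i-1}}{t_{i-1}n_i^2}\lesssim\frac{L_j}{t_jn_{j+1}^2}.
\]
Let $\Theta:\R\to\R$ be a primitive of $\Psi$. It\^o's formula gives
\[
\frac{\ell^2}2\int_0^1b^+(y+\ell W_s)\dee s=\Theta(y+\ell W_1)-\Theta(y)-\ell\int_0^1\Psi(y+\ell W_s)\dee W_s.
\]
The expected modulus of the right-hand side is at most $2\ell\|\Psi\|_{L^\infty}$. For every $y$, we conclude that
\[
\E\left|kt_j\int_0^1b^+(y+\ell W_s)\dee s\right|\le\frac{4|k|t_j\|\Psi\|_{L^\infty}}\ell\lesssim\frac{|k|}{n_{j+1}}.
\]
The lemma follows from the two estimates and the inequality $|e^{i\theta}-1|\le|\theta|$.
\end{proof}

\end{document}
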